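\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Self-duality of the $\Spin(8)$ integral]{The self-duality of the $\Spin(8)$\\ elliptic hypergeometric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the transformations conjectured by Spiridonov and Vartanov for the superconformal index of the $\Spin(8)$ gauge theory with four vectors and four spinors. The proof allows arbitrary chiralities of the spinors and also covers $\Spin(7)$. It rests on an infinite family of self-adjoint difference operators which act on products of two spinor factors by explicit scalars. When the chiralities agree, we show in addition that the $D_4$ integral equals an $A_2$ integral, in which all the conjectured symmetries are visible.
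\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two aims in what follows. One is to prove the integral identities predicted by the $\Spin(8)$ self-duality of Cs\'aki, Schmaltz, Skiba and Terning. The other is to explain these identities, in the basic case, by a transformation between the root systems $D_4$ and $A_2$.

\subsection{The $\Spin(8)$ integral and its self-duality}

Let $0<|p|,|q|<1$, let $\kappa=(p;p)_\infty(q;q)_\infty$, and let
\[
\Gamma(y)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/y}{1-p^iq^jy}
\]
be the elliptic gamma function. The maximal torus of $\Spin(8)$ has coordinates $z_1,\dots,z_4,\zeta$ with $\zeta^2=z_1z_2z_3z_4$. Its roots $z^\alpha$ are the $z_i^{\pm1}z_j^{\pm1}$, $i<j$. For $J\subset\{1,2,3,4\}$ write $z_J=\prod_{i\in J}z_i$, and similarly $s_J$. The factors attached to the roots, to a vector, and to a spinor of chirality $\chi\in\Z/2$ are
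\[
\delta=\prod_\alpha\frac1{\Gamma(z^\alpha)},\qquad
\Phi(y)=\prod_{i=1}^4\Gamma(yz_i)\Gamma(y/z_i),\qquad
f_\chi(y)=\prod_{|J|\equiv\chi}\Gamma(yz_J/\zeta).
\]
Take parameters $s_1,\dots,s_4,x_1,\dots,x_4$ of modulus less than one, subject to
\begin{equation}\label{eq:bal}
SX=pq,\qquad S=s_1s_2s_3s_4,\quad X=x_1x_2x_3x_4 .
\end{equation}
For $\chi=(\chi_1,\dots,\chi_4)$ put
\[
I_\chi(s,x)=\frac{\kappa^4}{192}\int\delta\,\prod_{a=1}^4\Phi(s_a)\prod_{k=1}^4f_{\chi_k}(x_k),
\]
where the integral is over the compact torus with its probability Haar measure. We write $I=I_{(0,0,0,0)}$, and we put $x'_k=\sqrt X/x_k$ and $s'_a=\sqrt S/s_a$.

The conjecture of Spiridonov and Vartanov \cite{SV} says that $I(s,x)$ equals each of
\begin{equation}\label{eq:SV}
\mu(x;S)\,I(s,x'),\qquad \mu(s;X)\,I(s',x),\qquad \mu(x;S)\,\mu(s;X)\,I(s',x'),
\end{equation}
where $\mu(x;S)=\prod_{k\le l}\Gamma(x_kx_l)\Gamma(Sx_kx_l)$.

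\subsection{History and motivation}

Cs\'aki, Schmaltz, Skiba and Terning \cite{CSST} proposed a series of self-dual four-dimensional $\mathcal N=1$ gauge theories with spinor matter; see also Karch \cite{Ka}. The gauge group is $\Spin(N)$, and there are $N-4$ vectors and spinors of total dimension $32$. Razamat, Sela and Zafrir \cite{RSZ} later studied symmetry enhancement in these theories. Dolan and Osborn \cite{DO} had observed that superconformal indices are elliptic hypergeometric integrals, so that a duality predicts an integral identity. The identities \eqref{eq:SV} are the basic example of a self-duality with spinors in \cite{SV}.

For $N=4$ the integral is a product of two univariate integrals, and the identity is due to Spiridonov \cite{Sp}. For $N=5$ it is a case of the type II transformation of Rains \cite{R1}. In both cases the spinors are standard representations of classical groups. Among related results, Ito and Noumi \cite{IN2} evaluated the elliptic beta integral of type $G_2$, and Huang, Ren and Wang \cite{HRW} recently proved index identities for other dual pairs. We know of no earlier proof of \eqref{eq:SV}.

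\subsection{Main results}

For $k<l$ put
\[
E_{kl}=\prod_{|J|\equiv\chi_k+\chi_l}\Gamma(x_kx_ls_J).
\]

\begin{theoremA}
Let $\chi$ be arbitrary. Assume \eqref{eq:bal} and $|s_a|,|x_k|,|x'_k|<1$. Put
\[
\tilde x=(\nu x_1,\ \nu x_2,\ x_3/\nu,\ x_4/\nu),\qquad \nu^2=\frac{x_3x_4}{x_1x_2}.
\]
Then
\begin{align}
I_\chi(s,x)&=E_{12}E_{34}\prod_{k=1}^4\Gamma(x_k^2)\Gamma(Sx_k^2)\cdot I_\chi(s,\tilde x),\label{eq:A1}\\
I_\chi(s,x)&=\prod_{k<l}E_{kl}\prod_{k=1}^4\Gamma(x_k^2)\Gamma(Sx_k^2)\cdot I_\chi(s,x').\label{eq:A2}
\end{align}
In particular the conjecture \eqref{eq:SV} holds.
\end{theoremA}

The choice of square roots is immaterial, since $x\mapsto-x$ is undone by $\zeta\mapsto-\zeta$. Formula \eqref{eq:A2} is the self-duality for each of the three distributions $4+0$, $3+1$ and $2+2$ of chiralities. Formula \eqref{eq:A1} is finer, and \eqref{eq:A2} results from applying it three times. The case of $\Spin(7)$ is Corollary~\ref{cor:7}.

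To state the second result, put
\[
A(s,x)=\frac{\kappa^2}{6}\int_{w_1w_2w_3=X/S}
\frac{\prod_{i=1}^3\bigl(\prod_{k<l}\Gamma(x_kx_l/w_i)\prod_{a<b}\Gamma(s_as_bw_i)\bigr)}{\prod_{i\ne j}\Gamma(w_i/w_j)} .
\]
The integral is over $|w_i|=|X/S|^{1/3}$ with the invariant probability measure, and we require $|x_kx_l|<|X/S|^{1/3}<|s_as_b|^{-1}$ for $k<l$ and $a<b$.

\begin{theoremB}
Assume \eqref{eq:bal}. Wherever both integrals are defined,
\[
I(s,x)=\prod_{a\le b}\Gamma(s_as_b)\prod_{k\le l}\Gamma(x_kx_l)\cdot A(s,x).
\]
\end{theoremB}

The integral $A$ is the index of the $\mathrm{SU}(3)$ theory with six flavours, at special fugacities. Its integrand is unchanged by $x\mapsto x'$ and by $s\mapsto s'$.

\subsection{The strategy and new ideas}

\noindent\emph{(a) A family of operators.} When $\nu=q^{m/2}$, the map $x\mapsto\tilde x$ is a shift of the parameters. For every $m\ge1$ we construct a difference operator $D_m$ which lowers the parameters of two spinor factors by $q^{m/2}$, up to a scalar. The construction does not depend on the chiralities.

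\smallskip\noindent\emph{(b) Self-adjointness.} The operator $D_m$ is a product of $m$ first-order operators in which $s_1$ plays a special role. An exchange relation shows that the product is nevertheless symmetric in the $s_a$. This symmetry implies that $D_m$ is self-adjoint for the weight $\delta\prod_a\Phi(s_a)$. Moving $D_m$ from one pair of spinors to the other proves \eqref{eq:A1} for $\nu=q^{m/2}$.

\smallskip\noindent\emph{(c) Density.} In an expansion around $p=0$ the coefficients are Laurent polynomials in $\nu$, so these values of $\nu$ suffice.

\smallskip\noindent\emph{(d) Residues.} For Theorem~B we compare residues along the divisors $x_1^2S=q^{-n}$. They are theta functions of $s$, and we find interpolation points at which each has at most one nonzero term. Theorem~A carries these divisors to a position where the density argument applies.

\smallskip
The use of adjoint first-order operators, of exchange relations between them, and of density in an expansion in $p$ goes back to Rains \cite{R1,R2}. Products of first-order operators with a hidden symmetry occur in rank one in \cite{DS}. Interpolation points of the kind used in (d) were studied by Ito and Noumi \cite{IN1}. The new ingredients are the operators $D_m$, their action on spinor factors, and the comparison with $A_2$.

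\subsection{Other self-dual theories}

For $N\ge9$ the series above has at most two spinors, and the analogue of $x\mapsto x'$ only permutes their parameters. The case $N=6$ is an integral of type $A_3$ and is not treated here. Nor do we treat the self-dualities proposed for exceptional groups.

\subsection{Structure of the paper}

Section~\ref{sec:not} collects notation. Section~\ref{sec:op} constructs the operators $D_m$, and Section~\ref{sec:proof} proves the two theorems. The residue computations needed for Theorem~B are in Appendices~\ref{app:cont} and~\ref{app:res}. Theorem~A does not depend on them.

\section{Notation and basic facts}\label{sec:not}

\subsection{Theta and gamma functions}

Put $\theta(y)=(y;p)_\infty(p/y;p)_\infty$ and $(y)_n=\theta(y)\theta(qy)\cdots\theta(q^{n-1}y)$. We use
\begin{gather}
\theta(p/y)=\theta(y),\qquad \theta(1/y)=-\theta(y)/y,\qquad \theta(p^ny)=(-y)^{-n}p^{-n(n-1)/2}\theta(y),\label{eq:theta}\\
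\Gamma(q^ny)=(y)_n\,\Gamma(y),\qquad \Gamma(y)\Gamma(pq/y)=1,\qquad \lim_{y\to1}(1-y)\Gamma(y)=\kappa^{-1},\label{eq:gamma}\\
\frac1{\Gamma(y)\Gamma(1/y)}=(y;q)_\infty(1/y;q)_\infty(py;p)_\infty(p/y;p)_\infty.\label{eq:meas}
\end{gather}
We abbreviate $y^*=pq/y$. Thus $\theta(y/(qu))=\theta(y^*u)$.

\subsection{The torus}

Let $V=\{z_1^{\pm1},\dots,z_4^{\pm1}\}$. The inversion $z_i\mapsto1/z_i$, $\zeta\mapsto\zeta/z_i$ exchanges $f_0$ and $f_1$. The Weyl group $W$, of order $192$, is generated by permutations and by products of two inversions. By triality, some automorphism of the torus preserves the roots and exchanges $\Phi$ with $f_0$. Hence
\begin{equation}\label{eq:triality}
I(s,x)=I(x,s).
\end{equation}

Fix a square root of $q$. For $u=z_i^{\pm1}$ let $T_u$ be the shift $z_i\mapsto q^{\pm1}z_i$, $\zeta\mapsto q^{\pm1/2}\zeta$, and put
\[
d_u(y)=\prod_{j\ne i}\theta(yz_j)\theta(y/z_j).
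\]
From \eqref{eq:gamma} we get
\begin{equation}\label{eq:shifts}
T_u\Bigl(\frac{\delta}{d_u(1/u)}\Bigr)=\frac{\delta}{d_u(u)},\qquad
\frac{T_u\Phi(y)}{\Phi(y)}=\frac{\theta(yu)}{\theta(y^*u)} .
\end{equation}
By \eqref{eq:meas}, $\delta/d_u(u)$ is holomorphic on the whole complex torus. We write $\ip FH=\int\delta FH$.

\subsection{Expansion at $p=0$}\label{ss:exp}

Fix $q$, let the eight parameters vary freely, and define $p$ by \eqref{eq:bal}. Substitute $s_a=\eps\sigma_a$ and $x_k=\eps^{r_k}\xi_k$ with positive integers $r_k$, so that $p$ has order $r=4+\sum r_k$ in $\eps$.

Let $y$ be a monomial whose order in $\eps$ lies strictly between $0$ and $r$. The product formula shows that $\Gamma(y)^{\pm1}$ is holomorphic at $\eps=0$, and that its Taylor coefficients are Laurent polynomials in the remaining variables. If $y$ has order $0$, the same is true of $(y;q)_\infty\Gamma(y)$ and of its reciprocal. We call a function with this property \emph{polynomial at $\eps=0$}.

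Integrating a Laurent polynomial against the fixed weight $\prod_\alpha(z^\alpha;q)_\infty$ gives a Laurent polynomial in $\sigma,\xi$. Hence $I_\chi(s,x)$ is polynomial at $\eps=0$.

\section{A self-adjoint family of difference operators}\label{sec:op}

\subsection{The operators and the main result}

For $t\in(\C^\times)^4$ and $m\ge1$ define
\begin{align*}
L(t)&=\sum_{u\in V}\frac{\prod_{a=1}^4\theta(t_au)}{d_u(u)}\,T_u,\\
D_m(t)&=L(q^{m-1}t_1,t_2,t_3,t_4)\,L(q^{m-3}t_1,t_2,t_3,t_4)\cdots L(q^{1-m}t_1,t_2,t_3,t_4).
\end{align*}
The operator $L(t)$ is symmetric in the $t_a$. It commutes with $W$ and with inversions. Put $\Phi_s=\prod_a\Phi(s_a)$, and
\[
M_e(x,y)=\Gamma(x^2)\Gamma(Sx^2)\Gamma(y^2)\Gamma(Sy^2)\prod_{|J|\equiv e}\Gamma(xys_J)\qquad(x,y\in\C^\times).
\]
Let $\Omega_j$ be the region $|q|^{j+1}<|z_i|<|q|^{-j-1}$, $1\le i\le4$.

\begin{theorem}\label{thm:op}
Let $m\ge1$.
\begin{enumerate}[label=(\roman*)]
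\item If $q^mS(xy)^2=pq$, then for all $\chi,\chi'\in\Z/2$,
\[
D_m(s)\bigl[f_\chi(q^{m/2}x)f_{\chi'}(q^{m/2}y)\bigr]=M_{\chi+\chi'}(x,y)^{-1}f_\chi(x)f_{\chi'}(y).
\]
\item $D_m(t)$ is symmetric in $t_1,\dots,t_4$.
\item Suppose $|p|<|q|^{2m+2}$ and $|s_a|<|q|^{m+1}$. If $F$ and $H$ are $W$-invariant and holomorphic on $\Omega_m$, then
\[
\ip{\Phi_s\,D_m(s)F}{H}=\ip{\Phi_sF}{D_m(s)H}.
\]
\end{enumerate}
\end{theorem}

\subsection{The action on two spinors}

\begin{lemma}\label{lem:eigen}
If $t_1t_2t_3t_4(xy)^2=p$, then
\[
L(t)\bigl[f_\chi(q^{1/2}x)f_{\chi'}(q^{1/2}y)\bigr]=c\,f_\chi(x)f_{\chi'}(y),\qquad
c=\theta(x^2)\theta(y^2)\prod_{\substack{J\subset\{2,3,4\}\\|J|\equiv\chi+\chi'}}\theta(xyt_J).
\]
\end{lemma}

\begin{proof}
The shift $T_u$ multiplies four weights $z^\sigma$ of a spinor by $q^{1/2}$ and the other four by $q^{-1/2}$. So the left side, divided by $f_\chi(x)f_{\chi'}(y)$, equals $\sum_uB_u$, where
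\[
B_u=\frac{\prod_a\theta(t_au)\,\prod_\sigma\theta(xz^\sigma)\,\prod_{\sigma'}\theta(yz^{\sigma'})}{d_u(u)} .
\]
Here $\sigma$ and $\sigma'$ run over the weights of chirality $\chi$ and $\chi'$ which are raised by $T_u$.

\emph{The sum is constant.} Take $u=z_1$ and let $\lambda$ lie in the coroot lattice. Let $w$ run over the weights of the theta factors of $B_u$, counted negatively in the denominator. In the standard basis $e_i$,
\[
\sum\pm\,w\otimes w=4\,e_1\otimes e_1+2\sum_ie_i\otimes e_i-\Bigl(6\,e_1\otimes e_1+2\sum_{j>1}e_j\otimes e_j\Bigr)=0 .
\]
The four $\sigma$ add up to $2e_1$, as do the four $\sigma'$, and the six roots add up to $6e_1$. By \eqref{eq:theta}, the shift $z\mapsto p^\lambda z$ therefore multiplies $B_u$ by $\bigl(p/(t_1t_2t_3t_4x^2y^2)\bigr)^{\lambda_1}=1$. The same holds for every $u$.

Thus $\sum B_u$ is invariant under the affine Weyl group. It has at most simple poles, on the hypersurfaces $z^\alpha\in p^\Z$. Each of these is fixed pointwise by an affine reflection, so the order of a pole along it is even. Hence the sum is holomorphic and periodic, and so constant.

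\emph{The constant.} After an inversion we may assume $\chi=0$. For generic parameters, evaluate at
\[
\zeta=x,\qquad z_j=1/t_j\quad(j=2,3,4),\qquad z_1=x^2t_2t_3t_4 .
\]
The factor $\theta(x/\zeta)$ kills the four terms $u=1/z_i$, and $\theta(t_jz_j)$ kills $u=z_j$ for $j>1$. In the remaining term,
\begin{gather*}
\prod_a\theta(t_az_1)=\theta(y^2)\prod_{j>1}\theta(t_jz_1),\qquad
\prod_\sigma\theta(xz^\sigma)=\theta(x^2)\prod_{j>1}\theta(z_1/t_j),\\
d_{z_1}(z_1)=\prod_{j>1}\theta(t_jz_1)\theta(z_1/t_j).
\end{gather*}
The four numbers $yz^{\sigma'}$ are the $xyt_J$ in the statement.
\end{proof}

\subsection{The exchange relation}

\begin{lemma}\label{lem:exch}
If $ab=a'b'$, then
\[
L(qa,qb,t_3,t_4)\,L(a',b',t_3,t_4)=L(qa',qb',t_3,t_4)\,L(a,b,t_3,t_4).
\]
\end{lemma}

\begin{proof}
We may take $p$ and $q$ generic. Put $h(u)=\theta(t_3u)\theta(t_4u)$, $P(u)=\theta(au)\theta(bu)$ and $P'(u)=\theta(a'u)\theta(b'u)$. By the addition formula for $\theta$,
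\[
K(u,v):=P(qu)P'(v)-P'(qu)P(v)=C\,u\,\theta\bigl(v/(qu)\bigr)\,\theta(abquv)
\]
for a constant $C$. We compute the coefficients of the difference of the two sides.

The coefficient of $T_u^2$ is a multiple of $K(u,qu)=0$. For $v\ne u^{\pm1}$, the coefficient of $T_uT_v$ is a multiple of
\[
\frac{K(u,v)}{\theta(u/v)\theta(v/(qu))}+\frac{K(v,u)}{\theta(v/u)\theta(u/(qv))}
=C\,\theta(abquv)\Bigl(\frac u{\theta(u/v)}+\frac v{\theta(v/u)}\Bigr)=0 .
\]
With the notation $\bar u=1/(qu)$, the coefficient of the identity operator is
\begin{equation}\label{eq:const}
C\,\theta(ab)\sum_{u\in V}\frac{h(u)h(\bar u)\,u\,\theta(\bar u^2)}{d_u(u)\,d_u(\bar u)} .
\end{equation}
To see that it vanishes, put $Q(y)=\prod_{v\in V}\theta(yv)$ and
\[
R(y)=\frac{h(y)\theta(y^2)}{Q(y)}\cdot\frac{h(\bar y)\theta(\bar y^2)}{Q(\bar y)}\cdot y\,\theta(\bar y/y).
\]
Under $y\mapsto py$ the first two factors together are multiplied by $(py/\bar y)^2$, and the third by $(\bar y/(py))^2$. So $R$ is elliptic.

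Since $R(\bar y)=-R(y)$, the form $R\,dy/y$ is invariant under $y\mapsto\bar y$. Its poles are the points $u$ and $\bar u$ for $u\in V$, and the residues at $u$ and $\bar u$ are equal. The residue at $u$ is the $u$-th summand in \eqref{eq:const} times $-1/\bigl((p;p)_\infty^2\theta(1/q)\bigr)$. The residue theorem now shows that \eqref{eq:const} is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:op}}

Number the factors of $D_m$ by $j=0,\dots,m-1$ from the left.

(i) Lemma~\ref{lem:eigen} applies to the $j$-th factor, with $(q^{j/2}x,q^{j/2}y)$ in place of $(x,y)$. The product of the $m$ constants is
\[
(x^2)_m\,(y^2)_m\prod_{\substack{J\subset\{2,3,4\}\\|J|\equiv\chi+\chi'}}(xys_J)_m .
\]
By \eqref{eq:gamma} and the hypothesis, $(x^2)_m^{-1}=\Gamma(x^2)\Gamma(Sy^2)$, and likewise with $x$ and $y$ exchanged. Also $(xys_J)_m^{-1}=\Gamma(xys_J)\Gamma(xyS/s_J)$. So the product is $M_{\chi+\chi'}(x,y)^{-1}$.

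(ii) The $j$-th factor is $L(q^{m-1-j}a_j,q^{m-1-j}b_j,t_3,t_4)$, where
\[
(a_j,b_j)=(q^{-j}t_1,\ q^{j+1-m}t_2).
\]
The product $a_jb_j$ does not depend on $j$. By Lemma~\ref{lem:exch}, the pairs $(a_j,b_j)$ may be permuted without changing $D_m(t)$. After reversing their order, the $j$-th factor is $L(t_1,q^{m-1-2j}t_2,t_3,t_4)$. Thus $D_m(t)$ is symmetric in $t_1,t_2$. It is symmetric in $t_2,t_3,t_4$ by definition.

(iii) The second formula in \eqref{eq:shifts}, applied to each factor, gives
\[
\Phi(t_4)\circ D_m(t_1,t_2,t_3,t_4)=D_m(t_1,t_2,t_3,t_4^*)\circ\Phi(t_4).
\]
By (ii) the same is true in each of the four arguments, including the first. Hence
\begin{equation}\label{eq:conj}
\Phi_s\circ D_m(s)=D_m(s^*)\circ\Phi_s .
\end{equation}

For $j<m$, the operator $L(t)$ maps $W$-invariant holomorphic functions on $\Omega_{j+1}$ to $W$-invariant holomorphic functions on $\Omega_j$. Indeed, by the bound on $p$, the only possible poles are simple ones on $z^\alpha=1$, and $W$-invariance excludes them.

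If $F$ and $H$ are holomorphic on $\Omega_1$, the first formula in \eqref{eq:shifts} gives
\[
\frac{\delta\prod_a\theta(t_au)}{d_u(u)}\,F\;T_uH
=T_u\Bigl(\frac{\delta\prod_a\theta(t_a^*/u)}{d_u(1/u)}\,H\;T_{1/u}F\Bigr).
\]
The function in parentheses is holomorphic between the compact torus and its shift by $T_u$. Cauchy's theorem therefore gives $\ip F{L(t)H}=\ip{L(t^*)F}H$.

Apply this $m$ times. Since $(q^it_1)^*=q^{-i}t_1^*$ and the order of the factors is reversed, we obtain $\ip F{D_m(t)H}=\ip{D_m(t^*)F}H$ for $F,H$ as in the theorem. Replace $F$ by $\Phi_sF$, take $t=s$, and use \eqref{eq:conj}. \qed

\section{The transformations}\label{sec:proof}

\subsection{Proof of Theorem~A}

Use $s_1,\dots,s_4,x_1,x_2,x_3,\nu$ as coordinates, with $x_4=\nu^2x_1x_2/x_3$ and $p=SX/q$. Scale as in \S\ref{ss:exp} with all $r_k=1$. Write $M_{kl}(x)=M_{\chi_k+\chi_l}(x_k,x_l)$. The reflection formula in \eqref{eq:gamma} gives $M_{34}(\tilde x)=M_{34}(x)^{-1}$. So \eqref{eq:A1} is equivalent to
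\begin{equation}\label{eq:goal}
\frac{I_\chi(s,x)}{M_{12}(x)}=\frac{I_\chi(s,\tilde x)}{M_{34}(\tilde x)} .
\end{equation}

\emph{Step 1: the values $\nu=q^{m/2}$.} Put
\[
F=f_{\chi_1}(\tilde x_1)f_{\chi_2}(\tilde x_2),\qquad H=f_{\chi_3}(x_3)f_{\chi_4}(x_4).
\]
We have $\tilde x_3\tilde x_4=x_1x_2$ and $q^mS(x_1x_2)^2=SX=pq$. By Theorem~\ref{thm:op}(i),
\[
D_m(s)F=\frac{f_{\chi_1}(x_1)f_{\chi_2}(x_2)}{M_{12}(x)},\qquad
D_m(s)H=\frac{f_{\chi_3}(\tilde x_3)f_{\chi_4}(\tilde x_4)}{M_{34}(\tilde x)} .
\]
For $\eps$ small, depending on $m$, Theorem~\ref{thm:op}(iii) applies. It gives \eqref{eq:goal}.

\emph{Step 2: general $\nu$.} The arguments of the gamma functions in $M_{12}$ and $M_{34}$ have order between $2$ and $6$ in $\eps$, and $p$ has order $8$. So both sides of \eqref{eq:goal} are polynomial at $\eps=0$. By Step 1 their Taylor coefficients agree at infinitely many values of $\nu$, hence identically. Thus \eqref{eq:goal} holds on an open set.

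The domain in the theorem is defined by inequalities on moduli of monomials, so it is connected. The entries of $\tilde x$ are the $x'_k$ up to order and sign, so both integrals are holomorphic on it. This proves \eqref{eq:A1}.

\emph{Step 3: three reflections.} Put $\hat I(x)=I_\chi(s,x)/\prod_k\Gamma(x_k^2)$. Since $\Gamma(x_k'^2)\Gamma(Sx_k^2)=1$, formula \eqref{eq:A1} reads $\hat I(x)=E_{12}E_{34}\hat I(\tilde x)$. The map $x\mapsto\tilde x$ exchanges $x_1x_2$ with $x_3x_4$ and fixes the other four products $x_kx_l$, $k<l$.

Compose it with its analogues for the pairings $13|24$ and $14|23$. The composite sends every $x_kx_l$ to $X/(x_kx_l)$, so it is $x\mapsto\pm x'$. Hence $\hat I(x)=\prod_{k<l}E_{kl}\cdot\hat I(x')$, which is \eqref{eq:A2}.

\emph{Step 4: equal chiralities.} Let $\chi=0$ and $\{k,l,k',l'\}=\{1,2,3,4\}$. The reflection formula gives $E_{kl}E_{k'l'}=1$ and $\Gamma(x_kx_l)\Gamma(Sx_{k'}x_{l'})=1$. So the factor in \eqref{eq:A2} equals $\mu(x;S)$, and we obtain the first identity in \eqref{eq:SV}. The second follows from \eqref{eq:triality}, and the third is their composite. \qed

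\subsection{The group $\Spin(7)$}

On the torus $\zeta^2=z_1z_2z_3$, with $\alpha$ running over the roots of $B_3$, put
\[
I_7(s,x)=\frac{\kappa^3}{48}\int
\frac{\prod_{a=1}^3\bigl(\Gamma(s_a)\prod_{i=1}^3\Gamma(s_az_i)\Gamma(s_a/z_i)\bigr)\prod_{k=1}^4\prod_{J\subset\{1,2,3\}}\Gamma(x_kz_J/\zeta)}{\prod_\alpha\Gamma(z^\alpha)} .
\]

\begin{corollary}\label{cor:7}
If $S=s_1s_2s_3$, $SX=pq$ and $|s_a|,|x_k|,|x'_k|<1$, then
\[
I_7(s,x)=\prod_{k=1}^4\Gamma(x_k^2)\Gamma(Sx_k^2)\cdot I_7(s,x').
\]
\end{corollary}

\begin{proof}
Let $s_4$ increase to $1$ in $I(s,x)$, with $p$ given by \eqref{eq:bal}. The singular part of the integrand is $\prod_ic_i^{-1}$, where $c_i=(1-s_4z_i)(1-s_4/z_i)$. Write
\[
\prod_i\frac1{c_i}=\sum_i\frac1{c_i\prod_{j\ne i}(c_j-c_i)} .
\]
Each product $\prod_{j\ne i}(c_j-c_i)$ divides $\delta$. The function $(1-s_4^2)/c_i$ is the Poisson kernel, which tends to the point mass at $z_i=1$. The four terms have the same limit, and we find
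\[
\lim_{s_4\to1}\frac{I(s,x)}{\Gamma(s_4^2)}=\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)\,I_7(s,x).
\]
Take this limit on both sides of \eqref{eq:A2}, with $\chi=0$.
\end{proof}

\subsection{Proof of Theorem~B}

Put
\[
Z(s,x)=\frac{I(s,x)}{\prod_{a\le b}\Gamma(s_as_b)\prod_{k\le l}\Gamma(x_kx_l)} .
\]
Fix $q$ and put $p=SX/q$. By Lemma~\ref{lem:pinch}, $Z$ and $A$ extend meromorphically to the region $|SX|<|q|$ of $(\C^\times)^8$. Both are invariant under $x\mapsto x'$ and under $s\mapsto s'$. For $Z$ this is Theorem~A. The following statement is proved in Appendix~\ref{app:res}.

\begin{proposition}\label{prop:res}
For every $n\ge0$, the difference $Z-A$ has no pole along $x_1^2S=q^{-n}$.
\end{proposition}

Put $y=pq/x_1^2=x_1'^2S$. By the invariance under $x\mapsto x'$, the function $(y;q)_\infty(Z-A)$ vanishes on $y=q^{-n}$ for every $n\ge0$.

Now scale as in \S\ref{ss:exp} with $(r_1,\dots,r_4)=(7,1,1,1)$. Then $p$ has order $14$ and $y$ has order $0$. Since $1/\Gamma(x_1^2)=\Gamma(y)$, the function $(y;q)_\infty Z$ is polynomial at $\eps=0$.

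The same holds for $(y;q)_\infty A$. To see this, rescale the $w_i$ so that $w_1w_2w_3=1$. The three parameters $(S/X)^{1/3}x_kx_l$ with $2\le k<l$ have order $0$. Call them $b_1,b_2,b_3$; their product is $y$. The other parameters have order $4$ or $6$. So each Taylor coefficient of $A$ is a finite combination, with Laurent polynomial coefficients, of integrals
\begin{equation}\label{eq:mom}
\int_{w_1w_2w_3=1}P_\lambda(w)\,\frac{\prod_{i\ne j}(w_i/w_j;q)_\infty}{\prod_{i,j}(b_j/w_i;q)_\infty},\qquad\lambda=(\lambda_1,\lambda_2,0),
\end{equation}
where $P_\lambda$ is the Macdonald polynomial with $t=0$.

The $P_\lambda$ are orthogonal for the weight $\prod_{i\ne j}(w_i/w_j;q)_\infty$, and they satisfy $P_{\lambda+(1,1,1)}(b)=b_1b_2b_3P_\lambda(b)$ and the Cauchy identity
\[
\prod_{i,j}\frac1{(b_j/w_i;q)_\infty}=\sum_\lambda\frac{P_\lambda(b)P_\lambda(w^{-1})}{(q;q)_{\lambda_1-\lambda_2}(q;q)_{\lambda_2-\lambda_3}(q;q)_{\lambda_3}}
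\]
\cite[Chapter~VI, \S\S4 and 9]{M}. Hence \eqref{eq:mom} is a constant multiple of
\[
P_\lambda(b)\sum_{j\ge0}\frac{y^j}{(q;q)_j}=\frac{P_\lambda(b)}{(y;q)_\infty}.
\]
The cube root disappears from the Taylor coefficients, because $A$ does not depend on its choice.

By the last assertion of Lemma~\ref{lem:pinch}, the expansion of $(y;q)_\infty A$ remains valid near a generic point of $y=q^{-n}$. So every Taylor coefficient of $(y;q)_\infty(Z-A)$ is a Laurent polynomial vanishing on infinitely many hypersurfaces. Therefore $Z=A$. \qed

\appendix

\section{Continuation and residues}\label{app:cont}

We record the form of residue calculus that we need. Let $Y$ be the integral, over a compact torus of rank $r$, of a holomorphic function times finitely many factors $\Gamma(tz^w)$. Here $w\ne0$, and $t$ is a monomial in the parameters, initially with $|t|<1$.

The \emph{polar factors} are the functions $1-p^iq^jtz^w$ with $i,j\ge0$. We write them as $\ell=1-t_\ell z^{w_\ell}$. A \emph{pinch} at a parameter point is a minimal set $C$ of polar factors which have a common zero and satisfy $\sum_Cc_\ell w_\ell=0$ with positive integers $c_\ell$. We take the $c_\ell$ coprime. A pinch has at most $r+1$ elements, and the monomial $\tau_C=\prod_Ct_\ell^{c_\ell}$ equals $1$ at the given point.

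We call a pinch \emph{simple} if $r$ of its weights form a basis of the character lattice and the remaining one has $c_\ell=1$. Its common zero $z_C$ is then unique.

\begin{lemma}\label{lem:pinch}
The integral $Y$ continues meromorphically in the parameters. Suppose that, at a given point, all pinches are simple and have the same monomial $\tau$, and that no polar factor outside $C$ vanishes at $z_C$. Then $(1-\tau)Y$ is holomorphic at that point, with value
\[
\sum_C\Bigl(\text{\rm integrand}\times\prod_{\ell\in C}\ell\Bigr)(z_C).
\]
The same holds at $\eps=0$ in a family in which $p$ has positive order in $\eps$, and each $t$ has nonnegative order smaller than that of $p$.
\end{lemma}

\begin{proof}
Restrict the parameters to a connected relatively compact set which meets the initial domain. On any prescribed polyannulus the integrand is a holomorphic function divided by finitely many polar factors. This is also true across $\eps=0$ in the last assertion.

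Suppose some of these factors have no common zero at the given point. Then their weights satisfy an integer relation $c$ with $\prod t_\ell^{c_\ell}\ne1$ there. The element $1-\prod t_\ell^{c_\ell}$ lies in the ideal of Laurent polynomials which these factors generate. Repeated use of this fact writes the integrand as
\[
\sum_BH_B\Big/\prod_{\ell\in B}\ell,
\]
where the factors in each $B$ have a common zero at the given point. The $H_B$ are holomorphic in $z$, and they are meromorphic in the parameters and regular at that point.

If the weights of $B$ lie in an open half-space, translate the torus until $|t_\ell z^{w_\ell}|<1$ for all $\ell\in B$ and all parameters considered. For the initial parameters no pole is crossed. The size of the translation depends only on the weights and on a bound for the $t$, so the polyannulus can be chosen beforehand. Such a term continues meromorphically and is regular at the point. At a generic point all terms are of this kind, which gives the continuation.

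Any other $B$ contains a pinch $C$, and equals it by hypothesis. Use the $r$ basic factors of $C$ as coordinates. Then $H_C$ is its value at their common zero, plus multiples of these factors. The multiples give terms of the previous kind. Finally, expanding geometric series gives $\int\prod_C\ell^{-1}=(1-\tau)^{-1}$.
\end{proof}

\section{Comparison of the residues}\label{app:res}

We prove Proposition~\ref{prop:res}. Fix $n$ and put $\tau=q^nx_1^2S$. Throughout, the index $j$ runs over $2,3,4$, and we label the variables of $A$ as $w_2,w_3,w_4$.

\subsection{The two finite sums}

At a generic point of $\tau=1$, the monomial of any pinch is a power of $\tau$.

For $I$ this excludes polar factors involving $x_2$, $x_3$, $x_4$ or $p=SX/q$. A pinch has at most five elements, so it has exactly one for each of $s_1,\dots,s_4,x_1$, with multiplicities $1,1,1,1,2$. Up to $W$, which permutes the pinches freely, the common zeros are the points
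\[
z^l:\quad z_a=s_aq^{l_a},\quad\zeta=q^{-l_0}/x_1,\qquad l\in\Z_{\ge0}^5,\quad 2l_0+l_1+\dots+l_4=n .
\]
For $A$, a pinch consists of two opposite weights, or of the three weights $w_j$, or of their three inverses. Comparing monomials leaves, up to permutation, only the points
\[
w^m:\quad w_j=x_1x_jq^{m_j},\qquad m\in\Z_{\ge0}^3,\quad m_2+m_3+m_4=n .
\]
All these pinches are simple, and no further polar factor vanishes at them.

For a formal sum $U=\sum n_yy$ of monomials put $\Gamma[U]=\prod\Gamma(y)^{n_y}$. Write $\Lambda_s=\sum_{a<b}s_as_b$ and $\Lambda_x=\sum_{a<b}x_ax_b$, and put
\begin{align*}
U(z)&=\sum_a\sum_{u\in V}s_au+\sum_k\sum_{|J|\text{ even}}\frac{x_kz_J}\zeta-\sum_\alpha z^\alpha-\sum_{a\le b}(s_as_b+x_ax_b),\\
U'(w)&=\sum_j\bigl(\Lambda_x/w_j+\Lambda_sw_j\bigr)-\sum_{i\ne j}w_i/w_j .
\end{align*}
By Lemma~\ref{lem:pinch}, the restrictions of $(1-\tau)Z$ and $(1-\tau)A$ to $\tau=1$ are
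\[
R_Z=\kappa^4\sum_l\Gamma[U(z^l)],\qquad R_A=\kappa^2\sum_m\Gamma[U'(w^m)].
\]
In each term, a factor $\Gamma(q^{-i})$ belonging to the pinch stands for $\lim_{y\to1}(1-y)\Gamma(yq^{-i})$. We must show that $R_Z=R_A$.

Fix generic values of $x_1,\dots,x_4$. This fixes $S$ and $p$. Put
\[
G=\prod_j\prod_{a<b}\Gamma(x_1x_js_as_b),\qquad N_{ab}=l_0+l_a+l_b .
\]
By \eqref{eq:gamma}, up to factors independent of $s$, the terms of $R_A/G$ and $R_Z/G$ are
\begin{align}
g_m&=\prod_j\prod_{a<b}(x_1x_js_as_b)_{m_j},\notag\\
c_l&=\prod_{a\ne b}\frac1{(q^{-l_b}s_a/s_b)_{l_a}}\;\prod_{a,b}(s_as_b)_{l_b}\;
\prod_{a<b}\frac{\prod_j(x_1x_js_as_b)_{N_{ab}}}{(s_as_b)_{l_a+l_b}\,\bigl(q^{-N_{ab}}/(s_as_b)\bigr)_{l_0}} .\label{eq:cl}
\end{align}
These are functions of the three variables $u_j=s_1s_j$, since $s_1^2=u_2u_3u_4/S$.

\subsection{The sums are theta functions}

Let $\Theta_n$ be the space of holomorphic functions $\phi$ on $\C^\times$ with
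\[
\phi(S/u)=\phi(u),\qquad\phi(pu)=\bigl(S/(pu^2)\bigr)^n\phi(u).
\]
These are the even theta functions of order $2n$, and $\dim\Theta_n=n+1$. The space $\mathrm{Sym}^3\Theta_n$ of symmetric functions of $u_2,u_3,u_4$ has dimension $\binom{n+3}3$. It contains every $g_m$, and hence $R_A/G$.

\begin{lemma}
The function $R_Z/G$ lies in $\mathrm{Sym}^3\Theta_n$.
\end{lemma}

\begin{proof}
\emph{Symmetry.} Both $Z$ and $G$ are invariant under permutations of $s$ and under $s\mapsto s'$. These maps generate all permutations of the $u_j$ and all substitutions $u_j\mapsto S/u_j$.

\emph{Quasi-periodicity.} Multiply $s_1,s_2$ by $p^{1/2}$ and $s_3,s_4$ by $p^{-1/2}$. Put $u=s_1s_2$, $v=s_3s_4$, $N=N_{12}$ and $N'=N_{34}=n-N$. By \eqref{eq:theta}, the first two products in \eqref{eq:cl} are together multiplied by $S^{N'-N}$. The denominator of the third product has the same multiplier as $(u)_N(v)_{N'}$. So the third product is multiplied by
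\[
(q^{n-1}x_1^2X)^{N'-N}\,u^{-2N}(v/p)^{2N'} .
\]
Since $q^{n-1}x_1^2X=p/S^2$, the total multiplier is $(v/(pu))^n$, as required.

\emph{Holomorphy.} By quasi-periodicity it suffices to consider two kinds of hypersurfaces. We describe them by a local coordinate $\eta\to1$ and an integer $i$. To each $l$ we attach an integer $d$ and a vector $l'$, which agrees with $l$ in the entries not listed:
\[
\begin{array}{lll}
s_a/s_b=\eta q^{i}:&d=l_a-l_b+i,& l'_a=l_b-i,\quad l'_b=l_a+i;\\[2pt]
s_as_b=\eta q^{-i}:&d=l_a+l_b-i,& l'_a=i-l_b,\quad l'_b=i-l_a,\quad l'_0=l_0+d .
\end{array}
\]
The map $l\mapsto l'$ is an involution, and it changes the sign of $d$.

The possibly singular factors in the numerator of $\Gamma[U(z^l)]$ are $\Gamma(\eta^{\pm1}q^{-l'_e})$, one for each listed entry $l'_e$. In the denominator they are $\Gamma(\eta q^d)\Gamma(\eta^{-1}q^{-d})$, together with $\Gamma(\eta q^{-i})$ in the second case. So the term has a pole only if $l'\ge0$ and $d\ne0$, and the pole is then simple.

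In that case the points $z^l$ and $z^{l'}$ differ, at $\eta=1$, by a reflection in $W$. Hence the two terms have the same list of arguments. Their numerators have the same leading coefficient. One of the two root factors is asymptotic to a constant times $1-\eta$, and the other to the same constant times $1-\eta^{-1}$. Thus the two residues cancel.
\end{proof}

\subsection{Interpolation}

For $r\in\Z_{\ge0}^3$ with $|r|\le n$ consider the point
\begin{equation}\label{eq:node}
x_1x_ju_j=q^{-r_j}\qquad(j=2,3,4).
\end{equation}
An element of $\mathrm{Sym}^3\Theta_n$ is determined by its values at these points. Indeed, for generic $\omega$ consider the $\binom{n+3}3$ functions
\[
g_m\prod_{a<b}\theta(\omega s_as_b)^{n-|m|},\qquad|m|\le n .
\]
The function indexed by $m$ is nonzero at \eqref{eq:node} exactly when $m_j\le r_j$ for all $j$. So the matrix of values is triangular and invertible.

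No denominator in \eqref{eq:cl} vanishes at \eqref{eq:node}, since $x$ is generic. Thus $c_l$ vanishes there unless $N_{1j}\le r_j$ for all $j$. But
\[
N_{12}+N_{13}+N_{14}=n+l_0+2l_1 .
\]
For $|r|<n$, therefore, every term of both sums vanishes. For $|r|=n$ one term survives on each side: $m=r$ on one side, and $l_0=l_1=0$, $l_j=r_j$ on the other.

It remains to compare these two terms. At the point \eqref{eq:node} with $|r|=n$ we have
\begin{gather*}
s_1^2X=1,\qquad pq=\frac{s_2s_3s_4}{s_1},\\
z_1=s_1,\qquad z_j=\frac1{s_1x_1x_j},\qquad\zeta=\frac1{x_1},\qquad w_j=\frac1{s_1s_j}.
\end{gather*}
The spinor weights are now the $x_k^{\pm1}$, and the roots are the $x_a^{\pm1}x_b^{\pm1}$, $a<b$. The vector weights are $s_1^{\pm1}$ and the six terms of $s_1\Lambda_x$. Substitution gives
\begin{align*}
U&=5\cdot1+\sum_js_1s_j\Lambda_x+\sum_j\frac{s_j}{s_1}-\sum_{2\le i\le j}s_is_j,\\
U'&=3\cdot1+\sum_js_1s_j\Lambda_x+2\sum_j\frac{s_j}{s_1}+\sum_j\frac{pq}{s_j^2} .
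\end{align*}
Three copies of $1$ on each side come from the same three factors $\Gamma(q^{r_j}x_1x_ju_j)$. The other two copies in $U$ belong to the pinch, and they turn $\kappa^4$ into $\kappa^2$. The remaining pinch factors are the terms $s_1s_jx_1x_j=q^{-r_j}$, on both sides. What is left of $U'-U$ is
\[
\sum_j\Bigl(\frac{s_j}{s_1}+\frac{s_2s_3s_4}{s_j}\Bigr)+\sum_j\Bigl(s_j^2+\frac{pq}{s_j^2}\Bigr).
\]
In each bracket the two monomials have product $pq$, so they contribute $1$ by \eqref{eq:gamma}. Hence $R_Z/G$ and $R_A/G$ agree at all the points \eqref{eq:node}, and $R_Z=R_A$. This proves Proposition~\ref{prop:res}. \qed

\end{document}
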